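\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{que}[thm]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\trop}{\operatorname{trop}}

\begin{document}

\title{Artin groups of affine type up to commensurability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all Artin groups of affine type up to commensurability. Two irreducible groups of different types are commensurable only when the types are $\wt A_n$ and $\wt C_n$, and the reducible case is decided component by component. The main step is a rigidity theorem for the complements of the toric arrangements of classical root systems. It converts a commensurability of fundamental groups into a common finite cover of algebraic varieties. The varieties are then compared by a ratio of logarithmic Chern numbers, which we express as a sum over the connected subgraphs of the Coxeter graph.
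\end{abstract}

\maketitle

\section{Introduction}
The Artin groups of spherical and of affine type correspond to the reflection groups of spheres and of Euclidean spaces. Both classes are classified up to isomorphism, the first by Paris~\cite{Pa} and the second, very recently, by Hughes, Ng, Ragosta, Scherich and Verberne~\cite{HNRSV}. The classification up to commensurability is harder, since one has to control all subgroups of finite index. In spherical type it was begun by Cumplido and Paris~\cite{CP}, who reduced it to six pairs of groups, and Soroko~\cite{So} settled two of these pairs. In affine type, Charney and Crisp~\cite{CC} showed that the groups of types $\wt A_n$ and $\wt C_n$ have finite index in the mapping class group of the sphere with $n+3$ punctures. We prove that this is the only coincidence.

\begin{thm}\label{thm:main}
Two irreducible Artin groups of affine type are commensurable if and only if they have the same type, or their types are $\wt A_n$ and $\wt C_n$ for some $n\ge2$. Two arbitrary Artin groups of affine type are commensurable if and only if their irreducible components can be matched in commensurable pairs.
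\end{thm}

The proofs in~\cite{CP} and~\cite{So} identify the abstract commensurator of one of the two groups, taken modulo its center, with a mapping class group. They then show that the other group does not embed in it. No such identification is available for a pair like $(\wt D_8,\wt E_8)$.

We use algebraic geometry instead. The Artin group $A[\wt R]$ attached to a root system $R$ is commensurable with the fundamental group of the variety
\[
X_R=\{\,t\in\Hom(\Z R,\C^*)\mid e^\alpha(t)\ne1\text{ for all }\alpha\in R\,\},
\]
where $e^\alpha(t)=t(\alpha)$. Call a smooth variety \emph{log-generated} if it has a normal crossing compactification whose logarithmic cotangent bundle is generated by global sections. All the $X_R$ are log-generated and aspherical.

\begin{thm}\label{thm:rigid}
Let $R$ be of type $A_n$ $(n\ge2)$, $B_n$ $(n\ge3)$ or $D_n$ $(n\ge4)$. Let $Y$ be a smooth, aspherical, log-generated affine variety of dimension $n$. If $\pi_1(Y)$ is commensurable with $A[\wt R]$, then $Y$ and $X_R$ have a common finite unramified cover.
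\end{thm}

Each rank carries at most one exceptional root system, so Theorem~\ref{thm:rigid} applies to every pair that we have to consider.

The paper is arranged as follows. Section~\ref{sec:prelim} recalls the background. In Section~\ref{sec:maps} we produce a morphism $Y\to X_R$ from a homomorphism of fundamental groups. We start from the work of Arapura, Bauer and Catanese~\cite{Ar,Ba,Cat}, which realizes free quotients by maps to curves, and we determine the complex structures of these curves from the cohomology class of a missing diagonal. Diagonal classes and cup products play a similar role in anabelian geometry (see~\cite{BT} for the latter). For type $A_n$ one should also compare the holomorphic rigidity of Teichm\"uller space~\cite{DM}, which we do not use. In Section~\ref{sec:cent} we study centralizers in the classical groups, using Allcock's orbifold pictures~\cite{All02} with the roles of strands and cone points exchanged. In Section~\ref{sec:rigid} we show that ramification of the morphism would produce a centralizer that is too large, and this proves Theorem~\ref{thm:rigid}. In Section~\ref{sec:chern} we compute a ratio of Chern numbers, in the spirit of Hirzebruch~\cite{Hi}. It separates all pairs except $(\wt G_2,\wt A_2)$ and $(\wt F_4,\wt B_4)$, which are treated in Section~\ref{sec:last}. The four spherical pairs left over in~\cite{So} are not considered here.

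\section{Preliminaries}\label{sec:prelim}
We write $A[\Gamma]$ and $W[\Gamma]$ for the Artin group and the Coxeter group of a Coxeter graph $\Gamma$. The group $A[\Gamma]$ is \emph{irreducible} if $\Gamma$ is connected. It is \emph{of affine type} if every component of $\Gamma$ is one of
\[
\wt A_n\ (n\ge1),\quad \wt B_n\ (n\ge3),\quad \wt C_n\ (n\ge2),\quad \wt D_n\ (n\ge4),\quad \wt E_6,\ \wt E_7,\ \wt E_8,\ \wt F_4,\ \wt G_2 .
\]
Each of these is the graph $\wt R$ of the group generated by the reflections in the hyperplanes $\alpha=k$, where $k\in\Z$ and $\alpha$ runs over an irreducible reduced root system $R$ of rank $n$. The simple roots $\alpha_1,\dots,\alpha_n$ are numbered as in Bourbaki. Unless stated otherwise, $n\ge2$. Two groups are \emph{commensurable} if they have isomorphic subgroups of finite index.

Varieties are complex, connected and quasi-projective, and covers are unramified. We put
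\[
T=\Hom(\Z R,\C^*),\qquad G_R=\pi_1(X_R),\qquad U=\C\setminus\{0,1\},\qquad F=\pi_1(U).
\]
The maps $e^\alpha\colon X_R\to U$ are the \emph{root pencils}. We denote by $\tau\colon G_R\to\pi_1(T)=\Hom(\Z R,\Z)$ the natural homomorphism. It records the winding numbers of the $e^\alpha$.

\begin{prop}\label{prop:basic}\
\begin{enumerate}
\item The group $G_R$ is commensurable with $A[\wt R]$.
\item The variety $X_R$ is aspherical, and $G_R$ has cohomological dimension $n$. In particular, $G_R$ is torsion free.
\item Each $e^\alpha_*\colon G_R\to F$ is surjective and has finitely generated kernel.
\end{enumerate}
\end{prop}
\begin{proof}
The complement of the complexified hyperplanes $\alpha=k$ is aspherical~\cite{PS}. Its quotient by $W[\wt R]$ has fundamental group $A[\wt R]$~\cite{vdL}, and its quotient by the coweight lattice is $X_R$. This gives (1) and asphericity. The variety $X_R$ is affine of dimension $n$, and the class of $\bigwedge_i\dlog e^{\alpha_i}$ is nonzero on the compact torus $|e^{\alpha_i}|=1/2$. This gives (2). Roots are primitive in $\Z R$, so $e^\alpha$ is a smooth surjection with connected fibers, and (3) follows from~\cite[Lemma~1.5]{No}.
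\end{proof}

Let $Y$ be smooth, and let $\ov Y$ be a smooth projective compactification whose boundary has simple normal crossings. We denote its logarithmic cotangent bundle by $\E_{\ov Y}$. Global sections of the exterior powers of $\E_{\ov Y}$ are called \emph{log forms}. We use the following results of Deligne~\cite{De}. Log forms do not depend on $\ov Y$, are closed, and inject into $H^*(Y,\C)$. Every nonzero mixed Hodge substructure of $H^1(Y)$ contains a nonzero log form. If $f\colon Y\to Y'$ is a morphism, a log $1$-form whose class lies in $f^*H^1(Y')$ is the pullback of a log form.

If $Y'\to Y$ is a finite cover, the normalization of $\ov Y$ in $Y'$ is toroidal. On a toroidal resolution $\ov{Y'}$ of it~\cite{KKMS}, the bundle $\E_{\ov{Y'}}$ is the pullback of $\E_{\ov Y}$. Hence finite covers of log-generated varieties are log-generated.

We compactify $X_R$ as in~\cite{DP,DG}. Let $\ov T$ be the smooth toric variety of the fan of Weyl chambers. A \emph{layer} $L$ is a component of an intersection of hypertori $e^\alpha=1$. It is \emph{irreducible} if the root system $R_L=\{\alpha\mid e^\alpha|_L=1\}$ is irreducible. Near each point of $\ov T$, the closures of the hypertori form a linear reflection arrangement, in coordinates independent of those defining the toric boundary. Blowing up the closures of the irreducible layers in order of increasing dimension gives a normal crossing compactification $\ov{X_R}$. Its boundary consists of the toric divisors and of one divisor $E_L$ for each irreducible layer $L$, hypertori included.

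\begin{lem}\label{lem:c1}
The bundle $\E=\E_{\ov{X_R}}$ is globally generated, and $c_1(\E)=\sum_L(\rk R_L)\,E_L$.
\end{lem}
\begin{proof}
In the standard charts of the blow-up, the coordinates are coordinates on $\ov T$, local equations of hypertori, and ratios of such equations. So the forms $\dlog e^\alpha$ and $\dlog(1-e^\alpha)$ generate $\E$. The section $\bigwedge_i\dlog e^{\alpha_i}$ of $\det\E$ vanishes only along the $E_L$, to order $\operatorname{codim}L=\rk R_L$.
\end{proof}

\section{From homomorphisms to algebraic maps}\label{sec:maps}
In this section $Y$ is any smooth variety. The first lemma is known~\cite{Ar,Ba,Cat}. We derive it from Arapura's theorem: every positive-dimensional component of $\{\chi\in H^1(Y,\C^*)\mid H^1(Y,\chi)\ne0\}$ through the trivial character equals $f^*H^1(C,\C^*)$, for a morphism $f$ onto a smooth curve $C$ with connected general fiber.

\begin{lem}\label{lem:pencil}
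Let $\psi\colon\pi_1(Y)\to N$ be a surjection onto a nonabelian free group, with finitely generated kernel. Then there are a smooth affine curve $C$, a morphism $f\colon Y\to C$ with connected general fiber, and an identification $\pi_1(C)=N$ such that $f_*=\psi$.
\end{lem}
\begin{proof}
Arapura's theorem gives $f\colon Y\to C$ with $\psi^*H^1(N)\subseteq f^*H^1(C)$. Let $K$ be the image in $\pi_1(Y)$ of the group of a general fiber. For a subgroup $N'\subseteq N$ of finite index we get in the same way a map $f'\colon Y'\to C'$ on the corresponding cover. The pullbacks of $H^1(C)$ and $H^1(C')$ intersect, so they share a log form, and the general fibers of $f'$ cover those of $f$. Hence $\psi(K)\cap N'\subseteq[N',N']$. By M.~Hall's theorem every nontrivial element of $N$ is primitive in some $N'$, so $\psi(K)=1$.

Thus $\psi$ factors through $\pi_1(Y)/K$, the orbifold group of $C$ with cone points at the multiple fibers. In this Fuchsian group a finitely generated normal subgroup of infinite index is trivial. So the orbifold group is $N$. Therefore $C$ is affine and has no cone points.
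\end{proof}

Let $M=\{(x,y)\in U\times U\mid x\ne y\}$. This is the aspherical variety $X_{A_2}$.

\begin{lem}\label{lem:link}
Let $\psi\colon\pi_1(Y)\to\pi_1(M)$ have image of finite index, and suppose that $x_*\psi$ and $y_*\psi$ have finitely generated kernels. Then, after passing to a finite cover of $Y$, there is a morphism $u\colon Y\to U$ such that $x_*\psi$ is induced, up to conjugacy, by $u$ or by its complex conjugate.
\end{lem}
\begin{proof}
Choose a normal subgroup $N\subseteq F$ of finite index such that $N\times N$ lies in the image of $\pi_1(Y)$ in $F\times F$, and such that the corresponding cover $U_N$ of $U$ has positive genus. Pass to the cover of $Y$ defined by $N\times N$. Lemma~\ref{lem:pencil} gives a map $f\colon Y\to S=C_1\times C_2$, where $\pi_1(C_i)=N$. It is dominant, because the two components of $f_*$ have different kernels. Shrinking $N$, we may assume that each $C_i$ has at least three punctures.

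Choose a curve $Z\subset S$ outside which $f$ has a finite unramified multisection. Let $V$ be a $\Q[N\times N]$-module, possibly of infinite dimension. By transfer, a class in $H^2(S,V)$ which vanishes on $Y$ vanishes on $S\setminus Z$. It therefore lies in the image of the Gysin map
\begin{equation}\label{eq:gysin}
H^0(Z^{\rm smooth},V)\longrightarrow H^2(S,V)=H^2(N\times N,V).
\end{equation}

Fix $\gamma\in F$. Let $N_\gamma\subset N\times N$ be the graph of conjugation by $\gamma$, and take $V=\Q[(N\times N)/N_\gamma]$. The graph of the deck transformation $\gamma$ is a curve in $U_N\times U_N$ with fundamental group $N_\gamma$. The $N_\gamma$-invariant basis vector of $V$ gives it a Thom class $\theta\in H^2(N\times N,V)$. This class vanishes off the graph, hence on the preimage of $M$, and hence on $Y$. The augmentation $V\to\Q$ takes $\theta$ to the ordinary class $\theta_0$ of the graph. This is a nondegenerate element of the subspace $H^1(\ov{U_N})\otimes H^1(\ov{U_N})$ of $H^2(U_N\times U_N)$. In particular $\theta\ne0$.

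By~\eqref{eq:gysin}, the group of some component of $Z^{\rm smooth}$ fixes a nonzero vector of $V$. So it has a finite orbit on $(N\times N)/N_\gamma$. A finite cover of this component is a curve $Z'$ with maps $p_i\colon Z'\to C_i$ such that $p_{2*}=\gamma\,p_{1*}\gamma^{-1}$. One of the $p_i$ is nonconstant, so both $p_{i*}$ have image of finite index. We have $p_1^*H^1(C_1)=p_2^*H^1(C_2)$, so the log forms of $C_1$ and $C_2$ pull back to the same space. On a curve with at least three punctures, the ratios of log forms generate the function field, and their poles are the punctures. Hence $p_2=\iota_\gamma p_1$ for an isomorphism $\iota_\gamma\colon C_1\to C_2$. It induces conjugation by $\gamma$ on a subgroup of finite index of $N$, and so on $N$.

The automorphisms $\iota_1^{-1}\iota_\gamma$ of $C_1$ realize the outer action of $F/N$ on $N$. Their lifts to the hyperbolic plane form a Fuchsian group, which is identified with $F\subseteq\Aut(N)$. We obtain a curve $C_0=\HH/F$ and a map $u\colon Y\to C_1\to C_0$ inducing $x_*\psi$.

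It remains to compare the punctures of $C_0$ and $U$. By~\eqref{eq:gysin} with $V=\Q$, the class $\theta_0$ is a combination of classes of algebraic curves in $S$. So it lies in $H^1(\ov{C_1})\otimes H^1(\ov{C_2})$, and
\[
H^1(\ov{U_N})\subseteq H^1(\ov{C_1})\quad\text{in }H^1(N).
\]
This holds for arbitrarily small $N$. If $a\in F$ is not peripheral in $U$, then by~\cite{Sc} it lifts to a power of a simple nonperipheral curve in a finite cover, and this curve becomes nonseparating in a further cover. So for small $N$ a power of $a$ is nonzero in $H_1(\ov{U_N})$. Consequently every peripheral element of $C_0$ is peripheral in $U$, and in particular is nonzero in homology. So $C_0$ is not a punctured torus, and must be a sphere with three punctures. Its three puncture loops generate nonconjugate maximal cyclic subgroups and add up to zero in homology. They are therefore conjugate to the three puncture loops of $U$, or to their three inverses. Identify $C_0$ with $U$ accordingly. We conclude by Nielsen's theorem that an outer automorphism of $F$ is determined by its action on homology.
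\end{proof}

\begin{prop}\label{prop:map}
Let $R$ be any irreducible root system of rank at least $2$. Let $\psi\colon\pi_1(Y)\to G_R$ have finitely generated kernel and image of finite index. After passing to a finite cover of $Y$, and possibly composing $\psi$ with the automorphism induced by complex conjugation, there is a morphism $h\colon Y\to X_R$ such that $e^\alpha_*h_*$ is conjugate to $e^\alpha_*\psi$ for every $\alpha\in R$.
\end{prop}
\begin{proof}
Every positive root occurs in a triple of positive roots $\alpha=\beta+\gamma$. For such a triple $(e^\alpha,e^\beta)$ and $(e^\alpha,e^\gamma)$ are dominant maps $X_R\to M$, so they have image of finite index on fundamental groups. By Proposition~\ref{prop:basic}(3) and Lemma~\ref{lem:link}, each $e^\alpha_*\psi$ is induced by a morphism $u_\alpha\colon Y\to U$ or by its conjugate. Put $\epsilon_\alpha=1$ or $-1$ accordingly. On cohomology classes,
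\[
\psi^*\dlog e^\alpha=\epsilon_\alpha\dlog u_\alpha,\qquad \psi^*\dlog(1-e^\alpha)=\epsilon_\alpha\dlog(1-u_\alpha).
\]

Fix a triple, and write $x,y,z$ for $u_\alpha,u_\beta,u_\gamma$. The functions $x$ and $y$ are algebraically independent, and $x^{\epsilon_\alpha}=\kappa\,y^{\epsilon_\beta}z^{\epsilon_\gamma}$ for a constant $\kappa$. The function $w=(1-e^\alpha)/(1-e^\beta)$ maps $X_R$ to $U$, since $1-w=e^\beta(e^\gamma-1)/(1-e^\beta)$. As $H^2(F)=0$, the cup product of the classes of $\dlog w$ and $\dlog(1-w)$ is zero. Applying $\psi^*$, we get an identity of log forms
\[
\dlog\frac{(1-x)^{\epsilon_\alpha}}{(1-y)^{\epsilon_\beta}}\ \wedge\ \dlog\frac{y^{\epsilon_\beta}(1-z)^{\epsilon_\gamma}}{(1-y)^{\epsilon_\beta}}=0 .
\]
We read it on the torus with coordinates $x,y$. Its residue along $x=1$ shows that the second fraction is constant on this line. The order of that fraction at $y=1$ is then zero, which forces $\kappa=1$ and $\epsilon_\beta=\epsilon_\gamma$. Likewise the first fraction is constant on the curve $z=1$, and its order at $(1,1)$ gives $\epsilon_\alpha=\epsilon_\beta$.

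Since $R$ is irreducible, all the signs agree, and we may assume that they equal $1$. Then $u_\alpha=u_\beta u_\gamma$ for every triple. By induction on the height, the map $h\colon Y\to T$ with $e^{\alpha_i}\circ h=u_{\alpha_i}$ satisfies $e^\alpha\circ h=u_\alpha$ for all positive $\alpha$. In particular it takes values in $X_R$.
\end{proof}

\section{Centralizers in the groups of types \texorpdfstring{$\wt A_n$, $\wt B_n$ and $\wt D_n$}{A, B and D}}\label{sec:cent}
Proposition~\ref{prop:map} says nothing about the common kernel of the pencils, which is large. We show that its nontrivial elements have small centralizers.

Let $K$ be a group with a family of normal subgroups $(K_s)_{s\in\mathcal S}$ which together generate $K$. For $\Sigma\subseteq\mathcal S$, let $K(\Sigma)$ be the quotient of $K$ by all $K_s$ with $s\notin\Sigma$. An element \emph{survives} in a quotient if its image is nontrivial. We say that $K$ has \emph{finite supports} if each $c\in K$ admits a finite set $\mathcal S_c$ such that, whenever $c$ survives in $K(\Sigma)$, it survives in $K(\Sigma\cap\mathcal S_c)$. A free product, with the normal closures of its factors, has finite supports.

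\begin{lem}\label{lem:supp}
Suppose that $K$ has finite supports. Let a group $H$ act on $K$ and on $\mathcal S$, permuting the $K_s$ accordingly. If $H$ fixes $c\ne1$, then $c$ survives in $K(\Sigma)$, where $\Sigma$ is the union of the finite $H$-orbits in $\mathcal S$.
\end{lem}
\begin{proof}
The minimal sets $\Sigma'$ such that $c$ survives in $K(\Sigma')$ exist and lie in $\mathcal S_c$. Their union is finite and $H$-invariant.
\end{proof}

The variety $X_{A_n}$ is the space of $n+1$ distinct points $p_0,\dots,p_n\in\C^*$ modulo scaling. Its root pencils are the $p_i/p_j$. For types $B_n$ and $D_n$ we use coordinates $z_i\in\C^*$ and put
\[
a_i=z_i+z_i^{-1},\qquad q_1=2,\qquad q_2=-2 .
\]
The set $\widehat X$ where the $a_i$ are distinct is a double cover of $X_{D_n}$, with deck transformation $z\mapsto-z$. The variety $X_{B_n}$ is the part of $\widehat X$ where $a_i\ne q_1$ for all $i$. There are maps
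\[
\rho\colon X_{B_n}\to X_{A_{n-1}},\quad z\mapsto(a_i-q_1)_{i\le n},\qquad\quad
\rho\colon X_{D_n}\to X_{A_{n-2}},\quad z\mapsto(a_i-a_n)_{i<n}.
\]
The orbifold quotient of $\widehat X$ by the involutions $z_i\mapsto z_i^{-1}$ is the space of configurations $(a_1,\dots,a_n;q_1,q_2)$ modulo affine maps of $\C$. Here $q_1,q_2$ are distinct points of the orbifold $\mathcal O$, which is $\C$ with cone points of order two at the $a_i$. This description shows that both maps $\rho$ are fiber bundles.

The \emph{standard pencils} of $X_R$ are its root pencils together with, in types $B_n$ and $D_n$, the pullbacks of root pencils under $\rho$. An element of $G_R$ is \emph{invisible} if every standard pencil kills it. An invisible element lies in $\ker\tau$.

\begin{prop}\label{prop:A}
Let $c\in G_{A_n}$ be invisible and commute with a subgroup $H$ such that $\rk\tau(H)\ge n-1$. Then $c=1$.
\end{prop}
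\begin{proof}
Suppose that $c\ne1$. Let $I$ be a minimal set of indices such that $c$ survives when the points outside $I$ are forgotten. Then $|I|\ge3$. Fix $j\in I$. The image of $c$ is a loop of $p_j$ in the complement of the other points of $I$, with winding number zero. It lies in the free group $K=\pi_1(\C\setminus\{\log p_i\mid i\in I\setminus j\})$, where all values of the logarithms are removed. An element of $H$ shifts the punctures over $p_i$ by its winding number for $p_i/p_j$. By Lemma~\ref{lem:supp} and the minimality of $I$, this winding number vanishes on $H$ for every $i\in I$. Then $\rk\tau(H)\le n-2$, a contradiction.
\end{proof}

\begin{prop}\label{prop:B}
Let $c\in G_{B_n}$ be invisible and commute with a subgroup $H$. Suppose that the map $H\to\Z^n$ given by the winding numbers of the $a_i-q_1$ has rank at least $n-1$. Then $c=1$.
\end{prop}
\begin{proof}
Proposition~\ref{prop:A} gives $\rho_*(c)=1$. So $c$ is a loop of $q_2$ in the orbifold $\mathcal O\setminus q_1$, with winding number zero around $q_1$. The group of such loops is a free product of groups of order two, indexed by the values of the $\log(a_i-q_1)$. Those over $a_i$ have finite $H$-orbits for at most one $i$. By Lemma~\ref{lem:supp}, a nontrivial $c$ would survive when all cone points but one, say $a_i$, are forgotten. This means that it would survive in the root pencil $z_i$.
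\end{proof}

Type $D_n$ needs more preparation. Write $\mathcal O=\HH/\Lambda$, where $\Lambda$ is a free product of $n$ groups of order two. Let $\D$ be the set of graphs in $\HH\times\HH$ of the elements of $\Lambda$. We call them \emph{diagonals}. The graphs of two distinct elements $\gamma,\gamma'$ meet exactly when $\gamma^{-1}\gamma'$ is an involution. They then meet orthogonally in one point, which lies on no third diagonal. The orbifold of pairs $q_1\ne q_2$ in $\mathcal O$ has a cover with deck group $\Lambda\times\Lambda$ and fundamental group
\[
K=\pi_1\Big(\HH\times\HH\setminus\bigcup\D\Big).
\]
The group $\pi_1(\widehat X)$ acts compatibly on $K$, on each of the two factors $\Lambda$, and on $\D$. We equip $K$ with the normal closures of the meridians of the diagonals. Then $K(\Sigma)$ is the group of the complement of $\bigcup\Sigma$.

\begin{lem}\label{lem:K}\
\begin{enumerate}
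\item The group $K$ has finite supports.
\item Let $I\subset\Q[K]$ be the augmentation ideal. Then $\bigoplus_k I^k/I^{k+1}$ is the algebra with one generator for each diagonal, subject only to the relations that intersecting diagonals commute.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We use the following theorem~\cite{All00,ACT}. Remove from a Hadamard manifold a locally finite family of complete totally geodesic submanifolds of codimension two, which meet orthogonally like complex coordinate hyperplanes. Then the metric completion of the universal cover of the complement is CAT(0). Let $\mathcal X_\Sigma$ be this completion for $\Sigma\subseteq\D$.

Represent $c$ by a loop of length $\ell$ based at $o$. Let $\mathcal S_c$ be the finite set of diagonals within distance $\ell$ of $o$. If $c$ survives in $K(\Sigma)$, then the geodesic of $\mathcal X_\Sigma$ from a lift $\tilde o$ to $c\tilde o$ is nonconstant and has length at most $\ell$. It avoids the diagonals outside $\mathcal S_c$, so it maps to a local geodesic of $\mathcal X_{\Sigma\cap\mathcal S_c}$. The endpoints of the latter are distinct, so $c$ survives in $K(\Sigma\cap\mathcal S_c)$.

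(2) Apply stratified Morse theory~\cite{GM} to the distance from a generic point. By convexity there is exactly one critical point on each diagonal, and it adds a meridian as a new generator. Each intersection point adds one relation, the commutator of the two local meridians. These are conjugates of the corresponding generators. So the part of the complement inside a ball has a finite presentation whose relators have initial forms $\delta\delta'-\delta'\delta$, one for each intersection point $\delta\cap\delta'$ in the ball.

All involutions of $\Lambda$ have odd length. So we may assume that $\delta$ is the graph of an even element and $\delta'$ of an odd one, and then the words $\delta\delta'$ do not overlap. The theorem of Labute and Anick~\cite{La,An} says that when the leading words of the initial forms do not overlap, these forms present the associated graded algebra. Now pass to the direct limit over the balls.
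\end{proof}

For $p\in\{a_1,\dots,a_{n-2},q_1,q_2\}$, the function $(p-a_n)/(a_{n-1}-a_n)$ is an orbifold map from $\widehat X$ to $\C$ with cone points of order two at $0$ and $1$. It induces a homomorphism $d_p$ from $\pi_1(\widehat X)$ to the infinite dihedral group $\Z_2*\Z_2$. Let $\ell_p(b)\ge0$ be the translation length of $d_p(b)$, normalized so that the loop around infinity has length one.

The number $\ell_{a_i}(b)$ is determined by the conjugacy class of the image of $b$ under a standard pencil. The maps $d_{q_1},d_{q_2}$ factor through the variety $\widehat X_2=\{(z_{n-1},z_n)\mid a_{n-1}\ne a_n\}$. The root pencils $z_{n-1}z_n^{\pm1}$ make $\widehat X_2$ a double cover of $U\times U$, and the deck transformation exchanges $q_1$ and $q_2$. So the unordered pair $\{\ell_{q_1}(b),\ell_{q_2}(b)\}$ is also determined by the conjugacy classes of the images of $b$ under the standard pencils.

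\begin{prop}\label{prop:D}
Let $c\in G_{D_n}$ be invisible and commute with a subgroup $H\subseteq\pi_1(\widehat X)$ such that $\rk\tau\rho_*(H)\ge n-3$. Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] $H$ contains a copy of $\Z^2$ on which $\tau$ is injective, and which is killed by all the standard pencils pulled back by $\rho$.
\item[(b)] Some $b\in H$ satisfies $\ell_{a_i}(b)\ne\ell_{q_j}(b)$ for all $i\le n-2$ and $j=1,2$.
\end{enumerate}
Then $c=1$.
\end{prop}
\begin{proof}
Suppose that $c\ne1$. By Proposition~\ref{prop:A}, $c\in\ker\rho_*$. The total space and the base of $\rho$ are aspherical. So $\ker\rho_*$ is the group of an aspherical affine surface, and it contains no $\Z^3$. In case (a), Proposition~\ref{prop:A} puts the given $\Z^2$ in $\ker\rho_*$ too. Since $\tau(c)=0$ and $c$ has infinite order, we obtain a $\Z^3$, which is impossible.

Assume (b). Forgetting the cone points $a_1,\dots,a_{n-2}$ gives a map $\Lambda\to\Z_2*\Z_2$. Its kernel is a free product of groups of order two, indexed by the lifts of the forgotten points. Consider the factor $\Lambda$ that belongs to $q_j$. The lifts of $a_i$ are identified with $\Z_2*\Z_2$, and $b$ acts on them by $\xi\mapsto d_{q_j}(b)\,\xi\,d_{a_i}(b)^{-1}$. By (b) there is no finite orbit. Lemma~\ref{lem:supp} then shows that, in either factor, the subgroup of elements with finite $b$-orbit injects into $\Z_2*\Z_2$.

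The image of $c$ in $\pi_1(\widehat X_2)\subset F\times F$ is trivial, so $d_{q_j}(c)=1$. The image of $c$ in $\Lambda\times\Lambda$ is fixed by $b$, and is therefore trivial. So $c\in K$.

Let $\D_1\subseteq\D$ be the set of diagonals with finite $b$-orbit. By Lemmas~\ref{lem:supp} and~\ref{lem:K}(1), $c$ survives in $K(\D_1)$. The set $\D_1$ is one orbit of the subgroup $\Lambda_1$ of $b$-periodic elements in the first factor. As $\Lambda_1$ embeds in $\Z_2*\Z_2$, its action on $\HH$ is topologically conjugate to an action on $\C$ by maps $\zeta\mapsto\pm\zeta+k$. Thus $K(\D_1)$ is the group of the complement of at most two families of parallel lines in $\C^2$. It is a product of free groups, so the powers of its augmentation ideal intersect trivially.

It follows that $c-1$ has a nonzero leading term $\xi\in I^k/I^{k+1}$. By Lemma~\ref{lem:K}(2) this space has a basis of monomials, which $b$ permutes. Since $b$ fixes $\xi$, only generators from $\D_1$ occur in $\xi$.

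Forgetting $a_1,\dots,a_{n-2}$ maps $K$ to the analogous group for two cone points, and takes meridians to meridians. That group is a product of two free groups, and its graded algebra is again as in Lemma~\ref{lem:K}(2). Because $\Lambda_1$ injects into $\Z_2*\Z_2$, distinct diagonals of $\D_1$ have distinct images, and two of them meet exactly when their images do. So the image of $\xi$ is nonzero. This contradicts the triviality of $c$ in $\pi_1(\widehat X_2)$.
\end{proof}

\section{Rigidity of the classical toric arrangements}\label{sec:rigid}
\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Put $X=X_R$. We may replace $Y$ by a finite cover at any time. So let $\phi\colon\pi_1(Y)\to G_R$ be injective with image of finite index. In type $D_n$ we assume that the image lies in $\pi_1(\widehat X)$.

\smallskip
\textit{Claim 1. We may assume that there is a dominant morphism $h\colon Y\to X$ such that $g_*h_*$ is conjugate to $g_*\phi$ for every standard pencil $g$. The same remains true when $h$ and $\phi$ are composed with an element of the Weyl group.}

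Take $h$ from Proposition~\ref{prop:map}. Every invertible function $g$ on $X$ is a constant times a monomial in the $e^\alpha$ and $1-e^\alpha$, so $\phi^*$ and $h^*$ agree on the class of $\dlog g$. For $\beta\in\Z R$ write $u_\beta=e^\beta\circ h$. The form
\[
\Theta=\dlog u_{\alpha_1}\wedge\dots\wedge\dlog u_{\alpha_n}
\]
represents the restriction of a nonzero class in $H^n(G_R,\C)$ to a subgroup of finite index. As $Y$ is aspherical, $\Theta\ne0$, and $h$ is dominant.

Let $g$ be a standard pencil pulled back by $\rho$, or a Weyl translate of one. Proposition~\ref{prop:map}, applied to $\rho_*\phi$ or to its translate, shows that $g_*\phi$ is induced by some $u\colon Y\to U$ or by its conjugate. Comparing cohomology classes, we get $g\circ h=\kappa_1u^\epsilon$ and $1-g\circ h=\kappa_2(1-u)^\epsilon$, with $\epsilon=\pm1$ and constants $\kappa_i$. Since $u$ is not constant, $\epsilon=\kappa_1=\kappa_2=1$. This proves Claim~1.

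\smallskip
Fix $\ov Y$ with $\E=\E_{\ov Y}$ globally generated. Each $u_\alpha$, $\alpha\in R$, extends to a morphism $\ov Y\to\PP^1$. Indeed, it is locally a unit times a monomial in the equations of the boundary. If this monomial had exponents of both signs, $u_\alpha$ would take the value $1$ on $Y$. We regard $\Theta$ as a section of $\det\E$.

\smallskip
\textit{Claim 2. If $h$ is not a finite cover, then some component $P\subset\ov Y$ of the zero divisor of $\Theta$ dominates a hypersurface of $X$.}

The open set $Y^+\subseteq\ov Y$ where all $u_\alpha$ lie in $U$ is proper over $X$. Let $Y^+\to Y'\to X$ be the Stein factorization. The section $\Theta$ vanishes on every ramification divisor of $Y^+\to X$ and on every boundary divisor meeting $Y^+$. Suppose that there is no such $P$. Then $Y'\to X$ is unramified by purity, and $Y\to Y'$ is an isomorphism over the complement of a subset of codimension two. The inverse extends to $Y'$ because $Y$ is affine. So $Y=Y'$, and Claim~2 follows.

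\smallskip
Assume from now on that $P$ exists. Let $Z\subset T$ be the closure of the hypersurface that it dominates. For $y\in\ov Y$, let $H_y$ be the free abelian group on the meridians of the boundary branches through $y$. We write $\tau$ also for $\tau h_*=\tau\phi$. Since the $u_\alpha$ extend, the cone spanned by the images of these meridians under $\tau$ lies in a closed Weyl chamber. Only finitely many such cones occur.

Let $\trop(Z)$ be the union of the normal cones of the edges of the Newton polytope of $Z$. It has dimension $n-1$. Each of its rational points $\lambda$ is, up to scaling, the vector of orders of the characters along an arc in $Z$~\cite{MS}. After a ramified base change the arc lifts to $P$. The lift ends at a point $y\in P$ whose cone contains $\lambda$. If $\lambda$ is generic, then $\rk\tau(H_y)\ge n-1$. The rank cannot be $n$, for then $\Theta$ would have a nonzero residue at $y$.

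Consider any $y\in P$ with $\rk\tau(H_y)=n-1$. Let $m\in\Z R$ be a primitive vector vanishing on $\tau(H_y)$. The function $u_m$ is regular and nonzero at $y$. Put
\[
\eta=\dlog\frac{u_m}{1-u_m}=\frac{\dlog u_m}{1-u_m}\quad\text{if }m\in R,\qquad \eta=\dlog u_m\quad\text{otherwise}.
\]
Let $\mathcal F\subseteq\E_y$ be the span of $\eta$ and all the $\dlog u_\beta$. If $m\in R$, the log form $\Theta/(1-u_m)$ still vanishes on $P$. So in both cases
\begin{equation}\label{eq:F}
\mathcal F\ne\E_y .
\end{equation}
Choose $n-1$ branches through $y$ whose meridians are independent under $\tau$, and let $H\subseteq H_y$ be generated by these meridians.

\smallskip
\textit{Claim 3. There is a nontrivial $c\in\pi_1(Y)$ which commutes with $H$ and satisfies $h_*(c)=1$.}

The chosen branches meet along a smooth curve $\ov C\ni y$. Let $C\subseteq\ov C$ be the complement of the other boundary divisors. Let $\Pi$ be the group of a punctured tubular neighborhood of $C$. It is a central extension of $\pi_1(C)$ by $H$.

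For each root $\alpha\ne\pm m$, the function $u_\alpha$ is identically $0$ or $\infty$ on $\ov C$. So $h$ maps a thin neighborhood into
\[
\mathcal U=\{\,t\in X\mid |e^\alpha(t)|<1\text{ whenever }u_\alpha|_{\ov C}=0\,\}.
\]
If $m\notin R$, then $\mathcal U$ is homotopy equivalent to $T$. If $m\in R$, it is homotopy equivalent to $\{e^m\ne1\}\cong(\C^*)^{n-1}\times U$. Let $\Pi_0\subseteq\Pi$ be the kernel of $\tau$, intersected in the second case with the kernel of $u_{m*}\colon\Pi\to F$. Then $h_*(\Pi_0)=1$.

By~\eqref{eq:F} there is a log $1$-form $\omega$ with $\omega(y)\notin\mathcal F$. It suffices to show that $\omega$ has a nonzero period on $\Pi_0$. Suppose that it does not.

Assume first that $m\notin R$, or that $u_m$ is constant on $C$. Then $\Pi_0$ is the common kernel of the periods of $\eta$ and the $\dlog u_\beta$. Subtracting a combination of these forms from $\omega$, we make all its periods on $\Pi$ zero. It then has no residues along the chosen branches, and it restricts to zero on $C$. So $\omega(y)=0$, a contradiction.

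Assume now that $m\in R$ and that $u_m\colon C\to U$ is nonconstant. Subtracting a combination of the $\dlog u_\beta$, we make the periods of $\omega$ on $H$ zero. Every element of $\Pi$ killed by $u_{m*}$ has a power in $H\Pi_0$, so $\omega$ has period zero on it. Let $C'$ be the finite cover of $U$ with group $u_{m*}\pi_1(C)$. The class of $\omega|_C$ comes from $C'$, so $\omega|_C$ is the pullback of a log form on $C'$. Away from the points over $\infty$, every log form on $C'$ is a regular multiple of $du_m/(u_m(1-u_m))$. Hence $\omega(y)\in\mathcal F$, again a contradiction. This proves Claim~3.

\smallskip
By Claim~1, $\phi(c)$ is a nontrivial invisible element which commutes with $\phi(H)$. We show that this contradicts Section~\ref{sec:cent}. The conditions on $\phi(H)$ that we need depend only on its images under the standard pencils up to conjugacy, so we may check them for $h_*(H)$. We use the Weyl group to place the cone of $y$ in the fundamental chamber. In types $B_n$ and $D_n$ let $\lambda_i$ be the winding number of $z_i$, so that $\lambda_1\ge\dots\ge\lambda_{n-1}\ge|\lambda_n|$ on this cone.

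\textit{Type $A_n$.} Proposition~\ref{prop:A} applies directly.

\textit{Type $B_n$.} On $H$, the winding number of $a_i-q_1=(z_i-1)^2/z_i$ is $-\lambda_i$, unless $\lambda_i$ vanishes identically. So Proposition~\ref{prop:B} applies.

\textit{Type $D_n$.} On $H$, the winding number of $a_i-a_n$ is $-\lambda_i$ for $i\le n-2$. This also holds for $i=n-1$, unless $\pm m$ is $\alpha_{n-1}$ or $\alpha_n$. In that case $\lambda_1,\dots,\lambda_{n-2}$ are independent on $H$. So $\rk\tau\rho_*h_*(H)\ge n-3$ in all cases. Call a facet of a Weyl chamber a \emph{wall of type $i$} if it is a Weyl translate of the facet $\alpha_i=0$ of the fundamental chamber.

Suppose first that $\trop(Z)$ is not contained in the union of the walls of type $n-2$. Taking $\lambda$ off these walls, we get $m\ne\pm\alpha_{n-2}$. Let $b\in H$ be the product of the chosen meridians. It is the boundary of a small holomorphic disc, along which $\lambda_i>\lambda_{n-1}$ for $i\le n-2$. Let $k\le\lambda_{n-1}$ be the order of pole, possibly negative, of $a_{n-1}-a_n$ on this disc. Then
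\[
\ell_{a_i}(h_*b)=\lambda_i-k>\max(0,|\lambda_n|-k)\ge\ell_{q_j}(h_*b),
\]
and Proposition~\ref{prop:D}(b) applies.

Suppose now that $\trop(Z)$ is contained in the union of the walls of type $n-2$. Then the normal fan of the Newton polytope coarsens the fan of chambers, so $\trop(Z)$ is a union of such walls. We may assume that it contains the facet $\sigma$ of the fundamental chamber given by $\alpha_{n-2}=0$. Let $\sigma_0\subset\sigma$ be the face $\alpha_{n-3}=0$. The functions $\zeta_j=e^{\alpha_j}$ are coordinates on a chart $\C^n\subset\ov T$. Let $f$ be the equation of $\ov Z$ in this chart.

Consider the line on which $\zeta_{n-2}=1$ and $\zeta_j=0$ for $j\ne n-3,n-2$. Its point at infinity lies on the torus orbit of a wall of type $n-3$. The closure $\ov Z$ meets only those orbits whose open cones meet $\trop(Z)$~\cite{MS}. So the line is not contained in $\ov Z$, and $f_1=f|_{\zeta_{n-2}=1}$ has a monomial of the form $\zeta_{n-3}^k$.

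Take an arc in $Z$ with generic $\lambda\in\sigma$, and let $t$ be the order of $1-\zeta_{n-2}$ along it. The monomials of $f_1$ have distinct orders along the arc, and $f_1-f$ is divisible by $1-\zeta_{n-2}$. Hence
\begin{equation}\label{eq:t}
0\le t\le k\,\alpha_{n-3}(\lambda).
\end{equation}
The lifts of these arcs end on finitely many strata of $\ov Y$. So we can choose the endpoint $y$ such that the vectors $\lambda$ of the arcs ending on its stratum accumulate on an open subset of $\sigma_0$. Here $m=\alpha_{n-2}$. By~\eqref{eq:F}, the winding number of $1-u_m$ on $H_y$ is a linear function of $\tau$. By~\eqref{eq:t}, this function vanishes on the span of $\sigma_0$. That span contains the plane $\lambda_1=\dots=\lambda_{n-1}$.

The elements $b\in H$ with $\tau(b)$ in this plane form a copy of $\Z^2$, and $u_{m*}$ kills them. So $h_*(b)$ is homotopic in $\mathcal U$ to an orbit of the circle subgroup of $T$ defined by $\tau(b)$. We may take the orbit of a point with $|z_1|\ll\dots\ll|z_n|\ll1$. Along it, each pencil $(a_i-a_n)/(a_j-a_n)$ equals the constant $z_j/z_i$ times a factor close to $1$. So these pencils kill $h_*(b)$, and Proposition~\ref{prop:D}(a) applies.

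We have reached a contradiction in every type. By Claim~2, $h$ is a finite cover.
\end{proof}

\section{Chern numbers of toric arrangements}\label{sec:chern}
We write $c_i$ for the Chern classes of $\E_{\ov{X_R}}$. For a boundary divisor $E$, let $E^\circ$ be the part of $E$ off the other boundary divisors. By the logarithmic Gauss--Bonnet formula, $c_n=(-1)^n\chi(X_R)$ and $c_{n-1}\cdot E=(-1)^{n-1}\chi(E^\circ)$. We shall see that these numbers are positive. Define
\[
\nu(R)=\frac{c_1c_{n-1}}{c_n},\qquad \nu(E)=\frac{c_1c_{n-2}\cdot E}{c_{n-1}\cdot E}.
\]

\begin{lem}\label{lem:inv}
If $X_R$ and $X_{R'}$ have a common finite cover, then $\nu(R)=\nu(R')$. Moreover, for every boundary divisor $E$ of $\ov{X_R}$ there is a boundary divisor $E'$ of $\ov{X_{R'}}$ with $\nu(E)=\nu(E')$.
\end{lem}
\begin{proof}
Let $\ov Y$ be a compactification of the common cover $Y$ which dominates both toroidal resolutions from Section~\ref{sec:prelim}. The pullbacks of $\E_{\ov{X_R}}$ and $\E_{\ov{X_{R'}}}$ to $\ov Y$ coincide, since each is the sheaf of rational forms generated by the log $1$-forms of $Y$. This gives the first statement. A divisor of $\ov Y$ which dominates $E$ has nonzero intersection with $c_{n-1}$. So its image in $\ov{X_{R'}}$ is a divisor, necessarily in the boundary, and the two ratios agree by the projection formula.
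\end{proof}

For a connected spherical Coxeter graph $J$ with exponents $1=e_1,e_2,\dots,e_k$, put $\beta(J)=\prod_{i\ge2}(e_i-1)$. The projectivized complement of its reflection arrangement has Euler characteristic $(-1)^{k-1}\beta(J)$~\cite{OT}. The \emph{weight} $w(J)=k\,\beta(J)/|W[J]|$ takes the following values:
\[
\begin{array}{c|cccccccc}
J&A_k&B_k&D_k&G_2&F_4&E_6&E_7&E_8\\ \hline
w(J)\rule{0pt}{13pt}&\frac1{k+1}&\frac12&\frac{k-2}{2k-2}&\frac23&\frac56&\frac7{12}&\frac89&\frac{22}{15}
\end{array}
\]

\begin{prop}\label{prop:nu}
We have $\nu(R)=\sum_Jw(J)$, where $J$ runs over the nonempty connected proper full subgraphs of $\wt R$.
\end{prop}
\begin{proof}
For a layer $L$, or for $L=T$, let $L^\circ$ be the complement in $L$ of the smaller layers. Its intersection with the compact torus is a union of open cells, which are images of faces of alcoves. Let $f(L)$ be their number. Then
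\begin{equation}\label{eq:chi}
\chi(L^\circ)=(-1)^{\dim L}f(L).
\end{equation}
This follows by induction and additivity, since $L$ and its compact part have the same Euler characteristic.

The variety $E_L^\circ$ fibers over $L^\circ$, and the fiber is the projectivized complement of the arrangement of $R_L$. So $c_{n-1}\cdot E_L=\beta(R_L)f(L)$. For a toric divisor, $E^\circ$ is a product of varieties $X_{R'}$ of smaller rank, to which~\eqref{eq:chi} applies as well. Lemma~\ref{lem:c1} now gives
\[
\nu(R)=\sum_L(\rk R_L)\,\beta(R_L)\,\frac{f(L)}{f(T)}.
\]
The faces lying in irreducible layers are those whose type $J\subsetneq\wt R$ is connected. Each alcove has one face of type $J$, and each such face lies in $|W[J]|$ alcoves.
\end{proof}

\begin{cor}\label{cor:most}
Let $R$ and $R'$ be different irreducible root systems of the same rank, neither of type $C_n$. If $\{R,R'\}$ is not $\{G_2,A_2\}$ or $\{F_4,B_4\}$, then $A[\wt R]$ and $A[\wt{R'}]$ are not commensurable.
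\end{cor}
\begin{proof}
Here $B_2$ is counted as $C_2$. One of the two systems is of type $A_n$, $B_n$ or $D_n$. By Theorem~\ref{thm:rigid} and Lemma~\ref{lem:inv}, it is enough to show that $\nu(R)\ne\nu(R')$. Counting subgraphs, we find
\begin{align*}
\nu(A_n)&=\sum_{k=1}^n\frac{n+1}{k+1},\qquad
\nu(B_n)=\sum_{k=1}^{n-1}\frac{n+1-k}{k+1}+\frac{n+1}2+\sum_{k=3}^n\frac{k-2}{2k-2},\\
\nu(D_n)&=\sum_{k=1}^{n-2}\frac{n+2-k}{k+1}+\frac4n+\sum_{k=3}^{n}\frac{k-2}{k-1}+\frac{n-2}{n-1}.
\end{align*}
Put $s_n=\sum_{k=3}^n\frac{k-2}{2k(k-1)}$. Then $\nu(B_n)-\nu(A_n)=s_n$, which is positive for $n\ge3$. Also $\nu(D_n)-\nu(B_n)=s_n-\frac1{n(n-1)}$, which is at least $\frac16-\frac1{12}$ for $n\ge4$. The exceptional types are compared with the classical ones in Table~\ref{tab}.
\end{proof}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|l|l|l|c||c|c|c|}
\hline
$R$&$A_1,A_2,\dots$&$D_4,D_5,\dots$&other subgraphs&$\nu(R)$&$\nu(A_n)$&$\nu(B_n)$&$\nu(D_n)$\\ \hline
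$F_4$&$5,3,1$&&$B_2,2B_3,B_4,F_4$&$\frac{79}{12}$&$\frac{77}{12}$&$\frac{79}{12}$&$\frac{20}{3}$\\ \hline
$E_6$&$7,6,6,6,3$&$1,3$&$3E_6$&$\frac{1429}{120}$&$\frac{223}{20}$&$\frac{275}{24}$&$\frac{176}{15}$\\ \hline
$E_7$&$8,7,7,6,5,2,1$&$1,2,2$&$E_6,2E_7$&$\frac{7445}{504}$&$\frac{481}{35}$&$\frac{3951}{280}$&$\frac{6071}{420}$\\ \hline
$E_8$&$9,8,8,7,5,4,3,1$&$1,2,1,1,1$&$E_6,E_7,E_8$&$\frac{709}{40}$&$\frac{4609}{280}$&$\frac{4727}{280}$&$\frac{121}{7}$\\ \hline
\end{tabular}
\medskip
\caption{The numbers of connected proper subgraphs of $\wt R$ of each type, the ratio $\nu(R)$, and the ratios for the classical systems of the same rank $n$.\label{tab}}
\end{table}

\section{Non-commensurability of the pairs \texorpdfstring{$(\wt G_2,\wt A_2)$ and $(\wt F_4,\wt B_4)$}{(G2,A2) and (F4,B4)}}\label{sec:last}
The ratio $\nu(R)$ equals $5/2$ on the first pair and $79/12$ on the second, so we look at the boundary divisors.

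\begin{prop}\label{prop:G2}
The groups $A[\wt G_2]$ and $A[\wt A_2]$ are not commensurable.
\end{prop}
\begin{proof}
On both surfaces $\ov{X_R}$, every boundary curve $E$ has $c_1\cdot E>0$ and $E^2<0$. Consider the $\Q$-divisor
\[
\mathcal W=\sum_E\frac{c_1\cdot E}{-E^2}\,E .
\]
If the groups are commensurable, Theorem~\ref{thm:rigid} gives a common finite cover $Y$. Consider the normalizations of the two surfaces in $Y$. As in Lemma~\ref{lem:inv}, the birational map between them contracts no curve in either direction. So it is an isomorphism, and it matches the pullbacks of $c_1$.

Let $E'$ be a curve of the normalization which covers $E$ with degree $d$ and ramification index $e$. The normalization is toroidal, so distinct curves over $E$ are disjoint. Hence $E'^2=dE^2/e$, while $c_1\cdot E'=d\,c_1\cdot E$. Therefore the pullback of $\mathcal W$ is given by the same formula as $\mathcal W$, and the two pullbacks coincide.

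The surface $\ov{X_{A_2}}$ is the quintic del Pezzo surface with its ten lines as boundary. There $\mathcal W\cdot E=2=2c_1\cdot E$ for every boundary curve $E$. So $\mathcal W\cdot E=2c_1\cdot E$ would hold on $\ov{X_{G_2}}$ too.

For $G_2$ we have $T=\{t_1t_2t_3=1\}$, with hypertori $t_i=1$ and $t_i=t_j$. The closure of the hypertorus $\{(t,t,t^{-2})\}$ is a fiber of a map $\ov T\to\PP^1$. It is blown up at the three points with $t^3=1$, and it meets the rest of the boundary also at $t=-1,0,\infty$. So it has self-intersection $-3$ and $c_1$-degree $4$. Let $E$ be the exceptional curve over a point $(t,t,t)$ with $t$ a primitive cube root of unity. It meets exactly the three hypertori $t_i=t_j$. Thus $c_1\cdot E=1$ and $\mathcal W\cdot E=-1+3\cdot\frac43=3$, a contradiction.
\end{proof}

\begin{prop}\label{prop:F4}
The groups $A[\wt F_4]$ and $A[\wt B_4]$ are not commensurable.
\end{prop}
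\begin{proof}
Let $E\subset\ov{X_{F_4}}$ be the exceptional divisor over $1\in T$. It is the wonderful model of the reflection arrangement of type $F_4$ in $\PP^3$. It has one boundary divisor $E_V$ for each proper irreducible flat $V$. Let $r_V$ be the rank of $V$, let $N_V$ be the number of mirrors containing $V$, and let $\mathsf h$ be the hyperplane class. Then $c_1|_E=-4\mathsf h+\sum r_VE_V$ and $24\mathsf h=\sum N_VE_V$. So
\[
c_1|_E=\sum_V(r_V-N_V/6)\,E_V .
\]
There are $24$ flats of type $A_1$, $32$ of type $A_2$, $18$ of type $B_2$ and $24$ of type $B_3$. The restricted arrangements have exponents $(1,5,7)$, $(1,5)$, $(1,3)$ and $(1)$~\cite[Appendix~C]{OT}. Hence $\chi(E_V^\circ)$ equals $24$, $4$, $4$ and $8$ respectively, and
\[
c_1c_2\cdot E=24\cdot\tfrac56\cdot24+32\cdot\tfrac32\cdot4+18\cdot\tfrac43\cdot4+24\cdot\tfrac32\cdot8=1056 .
\]
Since $c_3\cdot E=\beta(F_4)=240$, we get $\nu(E)=22/5$.

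By Theorem~\ref{thm:rigid} and Lemma~\ref{lem:inv}, it remains to check that $5$ does not divide $c_3\cdot E'$ for any boundary divisor $E'$ of $\ov{X_{B_4}}$. For a toric divisor, \eqref{eq:chi} shows that this number divides the order of a subgroup of $W[B_4]$, and $|W[B_4]|=384$. For $E'=E_L$ the number is $\beta(R_L)f(L)$, where $\beta(R_L)\in\{1,2,8,16,48\}$. If $L$ is a point, then $f(L)=1$. If $L$ has dimension $d\ge1$, it has coordinates $y_1,\dots,y_d$ in which $L^\circ$ is given by $y_i\ne y_j^{\pm1}$, by $y_i\ne1$, and by $y_i\ne-1$ for $l$ of the indices. Counting cells gives
\[
f(L)=2^{d-1}(d-1)!\,(d+l).
\]
We have $l\le d\le3$. If $d=3$, then $L$ is a hypertorus and $l\le1$. So $d+l\le4$, and $5$ does not divide $f(L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Commensurable torsion free groups have the same cohomological dimension. So by Proposition~\ref{prop:basic} we need only compare root systems of the same rank $n\ge2$; the group $A[\wt A_1]$ is free. The groups $A[\wt A_n]$ and $A[\wt C_n]$ are commensurable by~\cite{CC}. The irreducible case now follows from Corollary~\ref{cor:most} and Propositions~\ref{prop:G2} and~\ref{prop:F4}.

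Irreducible Artin groups of affine type are torsion free~\cite{PS} and acylindrically hyperbolic~\cite{Cal}. By~\cite{Os}, their subgroups of finite index do not contain two commuting nontrivial normal subgroups. Suppose that $\prod_{i=1}^rA[\Gamma_i]$ and $\prod_{j=1}^sA[\Gamma'_j]$ are commensurable, where all graphs are connected and affine. Then there are subgroups $H_i\subseteq A[\Gamma_i]$ of finite index such that $\prod H_i$ embeds with finite index in the second product. For each $j$, exactly one factor $H_{i(j)}$ projects nontrivially to $A[\Gamma_j']$. By injectivity, $j\mapsto i(j)$ is surjective, so $s\ge r$. By symmetry $s=r$, and $j\mapsto i(j)$ is a bijection. Thus $H_{i(j)}$ embeds with finite index in $A[\Gamma'_j]$. The converse is clear.
\end{proof}

The proof of Theorem~\ref{thm:rigid} produces a cover $h$ which agrees with the given isomorphism on all standard pencils. It does not show that $h$ induces this isomorphism, and it does not apply when both groups are exceptional. We therefore end with a question.

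\begin{que}
Let $R$ be exceptional. Is every isomorphism between subgroups of finite index of $G_R$ induced by a holomorphic or antiholomorphic isomorphism between the corresponding covers of $X_R$?
\end{que}

\end{document}
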